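\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Sharp estimates for restricted projections]{Sharp Exceptional Set Estimates for Restricted Projections to Lines in $\R^{n+1}$}
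\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge3$ and let $\Sigma\subset S^n$ be a $C^2$ hypersurface with at least two non-zero principal curvatures at each point. For analytic $Z\subset\R^{n+1}$ and $0<s\le\min\{\dim Z,1\}$ we show that
\[
\dim\{e\in\Sigma:\dim(Z\cdot e)<s\}\le n-2+\max\{0,2s-\dim Z\}.
\]
This improves the bound $n-2+s$, which Liu obtained when $\Sigma$ has sectional curvature $>1$.

More generally, if $2k$ principal curvatures are non-zero and $s>\dim Z-k$, then the exceptional set obeys the sharp bound for unrestricted projections in $\R^n$. This is optimal for every such $\Sigma$, and $2k-1$ curvatures do not suffice. Within the class of hypersurfaces with $2k$ non-zero principal curvatures, we find the largest dimension of the exceptional set for all values of $\dim Z$ and $s$.
\end{abstract}

\maketitle
\tableofcontents

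\section{Introduction}

Our starting point is the sharp exceptional set estimate for orthogonal projections to lines. For $Z\subset\R^d$ and $\Sigma\subset S^{d-1}$ write
\[
E_s(Z,\Sigma):=\{e\in\Sigma:\Hd(Z\cdot e)<s\},
\]
and put
\[
T_d(t,s):=d-2-j+\max\{0,2s-t+j\},\qquad j:=\lfloor t-s\rfloor .
\]

\begin{thm}\label{full}
Let $d\ge2$, $0<t\le d$ and $\max\{0,t-d+1\}<s\le\min\{t,1\}$. The supremum of $\Hd E_s(Z,S^{d-1})$ over analytic $Z\subset\R^d$ with $\Hd Z=t$ equals $T_d(t,s)$.
\end{thm}

This refines the classical theorems of Marstrand, Kaufman and Mattila. The planar case is due to Ren--Wang \cite{RW}, who built on Orponen--Shmerkin \cite{OS}. The general case is due to Cholak--Cs\"ornyei--Lutz--Lutz--Mayordomo--Stull \cite{CCL}.

Less is known when the directions lie on a submanifold. For non-degenerate curves in $S^2$, Pramanik--Yang--Zahl \cite{PYZ} proved a Kaufman-type bound and Gan--Guth--Maldague \cite{GGM} a Falconer-type bound; see Xie \cite{Xie} for a Furstenberg version of the latter. Curves in higher dimensions were treated by Gan--Guo--Wang \cite{GGW} and Zahl \cite{Za}. Cohen--Shmerkin--Wang--Zakharov \cite{CSWZ} proved almost sure projection theorems for a wide class of fractal measures of directions. For hypersurfaces, Liu \cite{Liu} proved the following.

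\begin{thm}\label{liu}
If $n\ge3$ and the $C^2$ hypersurface $\Sigma\subset S^n$ has sectional curvature $>1$, then $\Hd E_s(Z,\Sigma)\le n-2+s$ for analytic $Z\subset\R^{n+1}$ and $0<s<\min\{\Hd Z,1\}$.
\end{thm}

Since $\Sigma$ has the dimension of $S^{n-1}$, the best bound one can hope for is $T_n(\Hd Z,s)$. Our main theorem gives this bound under a weaker curvature hypothesis.

\begin{thm}\label{main}
Let $n\ge3$ and let $k\ge1$ be an integer. Let $\Sigma\subset S^n$ be a $C^2$ hypersurface with at least $2k$ non-zero principal curvatures at each point. Let $Z\subset\R^{n+1}$ be analytic, $t:=\Hd Z$ and $0<s\le\min\{t-k+1,1\}$. Then
\begin{equation}\label{mainineq}
\Hd E_s(Z,\Sigma)\le n-1-k+\max\{0,2s-t+k-1\}.
\end{equation}
In particular, two non-zero principal curvatures give the bound $n-2+\max\{0,2s-t\}$ for all $0<s\le\min\{t,1\}$.
\end{thm}

The signs of the curvatures play no role. The theorem is optimal in three respects.

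\begin{thm}\label{sharp}
Let $n\ge3$, $k\ge1$ and $\max\{0,t-n\}<s\le\min\{t,1\}$. Let $\mathcal C_k$ be the class of hypersurfaces in Theorem \ref{main}. Let $T_\Sigma(t,s)$ be the supremum of $\Hd E_s(Z,\Sigma)$ over analytic $Z\subset\R^{n+1}$ with $\Hd Z=t$.
\begin{enumerate}
\item[(i)] If $s>t-k$, then $T_\Sigma(t,s)=T_n(t,s)$ for every $\Sigma\in\mathcal C_k$.
\item[(ii)] If $2k\le n-1$, then
\[
\max_{\Sigma\in\mathcal C_k}T_\Sigma(t,s)=
\begin{cases}
T_n(t,s),&t-s<k,\\
n-1-k,&k\le t-s<k+1,\\
T_{n+1}(t,s),&t-s\ge k+1.
\end{cases}
\]
\item[(iii)] If $k\le d\le\min\{2k-1,n-1\}$, then \eqref{mainineq} fails, with $t=k+1$ and $s=1$, for a smooth $\Sigma$ with $d$ positive principal curvatures.
\end{enumerate}
\end{thm}

For $s\le t-n$ the exceptional set is empty. Thus (ii) solves the exceptional set problem in $\mathcal C_k$. For odd $n$ this includes the class of all hypersurfaces with non-vanishing Gauss--Kronecker curvature.

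\begin{ex}\label{round}
By the Gauss equation, all principal curvatures of the hypersurfaces in Theorem \ref{liu} are non-zero. So \eqref{mainineq} holds for them whenever $2k\le n-1$. For the small spheres $S^n\cap\{x_{n+1}=c\}$, $0<|c|<1$, the proof of (iii) shows that \eqref{mainineq} fails for every $k$ with $(n-1)/2<k\le n-1$.
\end{ex}

\begin{remark}
Two questions remain open here. The extremal hypersurface in the last two cases of (ii) is a saddle, and we do not determine $T_\Sigma(t,s)$ for $\Sigma$ as in Theorem \ref{liu} when $t-s\ge\lfloor(n-1)/2\rfloor$. We also do not obtain the analogue of (ii) for an odd number of curvatures.
\end{remark}

\subsection{Restricted projections, jets and transport systems}
Put $m:=n-1$. Up to a rotation, $\Sigma$ is locally of the form
\[
\Sigma_\phi:=\Big\{\frac{(1,x,\phi(x))}{|(1,x,\phi(x))|}:x\in U\Big\},\qquad U\subset\R^m,\quad \phi\in C^2(U).
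\]
Its second fundamental form is a non-zero multiple of $\nabla^2\phi$. Following K\"aenm\"aki--Orponen--Venieri \cite{KOV} and \cite{PYZ,Liu}, we attach to $z=(z_0,z',z_n)\in\R\times\R^m\times\R$ the function
\[
f_z(x):=z_0+z'\cdot x+z_n\phi(x).
\]
The projections of $Z$ are dilates of the sets $\{f_z(x):z\in Z\}$. The graphs of two such functions can be tangent, so Furstenberg estimates for transversal families \cite{OPY} do not apply directly.

We study the joint entropy $F(p,q,r)$ of $f_z(x)$, $\nabla f_z(x)$ and $z_n$ at the scales $\delta^p$, $\delta^q$ and $\delta^r$. Limiting branching functions of several parameters were used in a similar way by Cohen--Pohoata--Zakharov \cite{CPZ}. On either side of the plane $p-q=q-r$ the problem is infinitesimally linear, and the Ren--Wang theorem constrains $\nabla F$. On the plane itself both constraints hold, and they produce the following structure.

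For $\rho\in[0,1]$ and $\tau\in\R$ let
\[
\Gamma(\rho,\tau):=\min\{\rho+\tau,\lceil\tau\rceil\}\ \text{ if }\rho>0,\qquad \Gamma(0,\tau):=-\infty .
\]
This function is non-decreasing in both variables and lower semicontinuous.

\begin{definition}[Transport system]\label{system}
Let $T,\theta>0$. A \emph{$\theta$-system} on $\R\times(0,T)$ consists of a Lipschitz function $N(w,u)$ and bounded Borel functions $\rho_+(w,u)$, $\rho_0(w,u)$, $\rho_-(w,u)$, $\tau(u)$, with $0\le\rho_\pm\le1$, such that
\begin{enumerate}
\item[(S1)] $\partial_wN=\rho_++\rho_0-\rho_-$ and $\partial_uN=-\rho_+-\rho_-$ a.e.;
\item[(S2)] $u\mapsto\rho_\pm(a\pm u,u)$ is non-increasing for each $a\in\R$;
\item[(S3)] $\rho_0\ge\Gamma(\rho_+,\tau)$ and $-\rho_0\ge\Gamma(\rho_-,\tau)$ a.e.;
\item[(S4)] $\beta(u):=\int_0^u\tau\ge\theta u$ for $0\le u\le T$.
\end{enumerate}
We denote by $\rho_\pm^0(a)$ and $\rho_\pm^T(a)$ the limits in (S2) as $u\to0$ and $u\to T$, and we set
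\[
\psi(w):=N(w,0),\qquad P(a,b):=\int_a^b\rho_+^T .
\]
\end{definition}

In the application, $\psi$ records the entropy of $Z$, $\tau$ that of the exceptional set, and $P$ the entropy missing from the projections. Theorem \ref{main} is reduced to the next statement.

\begin{thm}\label{transport}
Let $0<\theta<1$, and consider a $\theta$-system with $T=1$ and $P(0,1)\ge\sigma>0$. Then for some $a\in[0,1)$,
\[
\psi(1)-\psi(a)\ge\min\{2\sigma+\theta,\sigma+1\}\,(1-a).
\]
\end{thm}

\subsection{Sketch of the proof of Theorem \ref{transport}}
Think of $u$ as time. Then $\rho_+$ is positive mass moving right, $\rho_-$ is negative mass moving left, and $\rho_0$ is mass at rest. Moving mass may stop at any moment. If $\rho_-=0$, the theorem is a continuous analogue of Mann's theorem on the density of sumsets, and it follows from a block argument in the style of Besicovitch \cite{Be}.

The mass $\rho_-$ comes from tangencies, and it can cancel the mass which that argument counts. The main step is Lemma \ref{cross}, which bounds $N$ from below wherever the two kinds of moving mass meet. We use it once to pay for the cancellation, and once, in a truncated system, to recover the counting inequality on which the block argument rests.

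\bigskip\noindent
{\bf Organization.} Section 2 puts the Ren--Wang theorem in entropy form. Section 3 constructs the transport system, and Section 4 proves Theorem \ref{transport}. Theorems \ref{main} and \ref{sharp} are deduced in Section 5.

\bigskip\noindent
{\bf Notation.} We write $|X|_\Delta$ for the $\Delta$-covering number of $X$. A non-empty bounded set $X$ is a $(\Delta,b,C)$-set if $|X\cap B(x,r)|_\Delta\le Cr^b|X|_\Delta$ for all $x$ and all $r\ge\Delta$. We put $\one:=(1,\dots,1)\in\R^m$ and $(y)_+:=\max\{y,0\}$, and $\chi_K$ is the indicator of $K$.

\section{Preliminaries}

Let $\delta$ run through a sequence tending to $0$. For each $\delta$ let a probability space with at most $\delta^{-C}$ points be given. A \emph{variable} is a sequence of functions on these spaces. A variable $X$ is \emph{flat} if, for some number $\sH(X)$, it takes at most $\delta^{-\sH(X)-o(1)}$ values, each with probability at most $\delta^{\sH(X)-o(1)}$. To \emph{refine} means to pass to a subsequence and to condition on events of probability $\delta^{o(1)}$. Refining preserves flatness and the number $\sH(X)$.

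\begin{lemma}\label{flat}
Countably many variables can be made flat by one refinement.
\end{lemma}

\begin{proof}
Discard the points of probability less than $\delta^{2C}$. Classify the other points by the dyadic sizes of the probabilities of the values which the first $J$ variables take there. There are $O(\log(1/\delta))^J$ classes, and this is $\delta^{-o(1)}$ if $J\to\infty$ slowly. Condition on the most likely class. Then pass to a diagonal subsequence along which the logarithms of the dyadic sizes, divided by $\log\delta$, converge.
\end{proof}

From now on we refine silently whenever new variables appear. The number $\sH(X)$ is the limit of the Shannon entropy of $X$ divided by $\log(1/\delta)$. Hence $\sH(X\mid Y):=\sH(X,Y)-\sH(Y)$ obeys the usual entropy inequalities. Two variables are \emph{equivalent} if each determines the other up to $O(1)$ choices. They can then be interchanged in any entropy.

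For $y,p\in\R$ let $[y]_p$ be the largest multiple of $2^{-\lceil p\log_2(1/\delta)\rceil}$ not exceeding $y$, and let
\[
\langle y\rangle_p:=\delta^{-p}(y-[y]_p)\in[0,1).
\]
Vectors are rounded coordinatewise, either to one precision or to a vector of precisions.

We call $z$ and $x$ \emph{independent} if $\sH(z,x)=\sH(z)+\sH(x)$. In that case let $\xi$ and $Y$ be functions of $x$, and let $X$ be a function of $(z,\xi)$. Then
\begin{equation}\label{indep}
\sH(X\mid x)=\sH(X\mid\xi),\qquad \sH(Y\mid\xi,X)=\sH(Y\mid\xi).
\end{equation}
Indeed, both differences are bounded by the mutual information of $z$ and $x$ given $\xi$. Since $\xi$ is a function of $x$, this is at most the mutual information of $z$ and $x$.

The only deep input to Theorem \ref{main} is \cite[Theorem 4.1]{RW}.

\begin{thm}\label{rw}
Given $\tau\in(0,1]$, $b\in(0,2]$ and $\gamma>0$, there is $\epsilon>0$ such that the following holds for small dyadic $\Delta$. Let $\mathcal P\subset\Delta\Z^2\cap[0,1)^2$ be a $(\Delta,b,\Delta^{-\epsilon})$-set. For $(A,V)\in\mathcal P$ let $\mathcal S(A,V)\subset\Delta\Z\cap[0,1)$ be a $(\Delta,\tau,\Delta^{-\epsilon})$-set with at least $M$ elements. Then
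\[
\big|\{(h,A+hV):(A,V)\in\mathcal P,\ h\in\mathcal S(A,V)\}\big|_\Delta\ge\Delta^{\gamma-\min\{b,(b+\tau)/2,1\}}M .
\]
\end{thm}

In \cite{RW} this is phrased for tubes: $(h,A+hV)$ labels the line through $(V,A)$ with slope $-h$. The sets $\mathcal S(A,V)$ are assumed there to have comparable sizes, which dyadic pigeonholing arranges. We need the following consequence, an entropy form of the $ABC$ sum-product phenomenon of \cite{OS}.

\begin{lemma}\label{abc}
Let $z,x$ be independent, $\alpha\in[0,1]$ and $\alpha',\tau\in(0,1]$. Suppose that for each small $\ell>0$ there are functions $\xi,h$ of $x$ and functions $\omega,A,V$ of $(z,\xi)$, with $h,A,V\in[0,1)$, such that uniformly in $v,v'\in[0,\ell]$,
\begin{align*}
\sH([h]_v\mid\xi)&=\tau v+o(\ell),\\
\sH([A+hV]_v,[V]_{v'}\mid\omega,x)&=\alpha v+\alpha'v'+o(\ell).
\end{align*}
Then $\alpha\ge\min\{1,\alpha'+\tau\}$.
\end{lemma}

\begin{proof}
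Put $W:=(\xi,\omega)$ and $b:=\alpha+\alpha'$. Given $x$, the pairs $([A]_v,[V]_v)$ and $([A+hV]_v,[V]_v)$ are equivalent. Hence \eqref{indep} gives
\begin{align*}
\sH([A]_v,[V]_v\mid W)&=bv+o(\ell),\\
\sH([h]_v\mid W,[A]_\ell,[V]_\ell)&=\tau v+o(\ell),\\
\sH([h]_\ell,[A+hV]_\ell\mid W)&=(\tau+\alpha)\ell+o(\ell).
\end{align*}
For the last line, replace $A+hV$ by $A+[h]_\ell V$ and use \eqref{indep} also with $(\xi,[h]_\ell)$ in place of $\xi$.

Fix $\gamma>0$ and take $\epsilon\le\gamma$ from Theorem \ref{rw}. Fix an integer $J>10/\epsilon$, and $\ell$ so small that the errors above are less than $\epsilon\ell/10$. List as $X_1,\dots,X_I$ the variables
\[
W,\quad (W,[A]_v,[V]_v),\quad (W,[A]_\ell,[V]_\ell,[h]_v),\quad (W,[h]_\ell,[A+hV]_\ell),
\]
where $v\in\{0,\ell/J,\dots,\ell\}$. Let $n_i$ be the number of values of $X_i$. As long as some value of some $X_i$ has positive remaining probability less than $1/(2In_i)$, delete the points where it is taken. At most half of the mass is deleted, and each surviving value of $X_i$ has probability $\delta^{\sH(X_i)+o(1)}$. So if $X_i$ determines $X_j$, each surviving value of $X_j$ occurs with $\delta^{-\sH(X_i\mid X_j)+o(1)}$ values of $X_i$.

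Fix a surviving value of $W$, and let $\Delta\sim\delta^\ell$ be the mesh of $[\,\cdot\,]_\ell$. The values of $([A]_\ell,[V]_\ell)$ form a $(\Delta,b,\Delta^{-\epsilon})$-set. For each of them, the values of $[h]_\ell$ form a $(\Delta,\tau,\Delta^{-\epsilon})$-set with at least $\Delta^{\epsilon-\tau}$ elements. The covering number in Theorem \ref{rw} is at most $\Delta^{-\tau-\alpha-\epsilon}$. Therefore $\alpha+3\gamma\ge\min\{b,(b+\tau)/2,1\}$. Let $\gamma\to0$ and use $b>\alpha$.
\end{proof}

\section{Entropy of jets}

In this section $U\subset\R^m$ is an open ball, $\phi\in C^2(\overline U)$, and
\begin{equation}\label{bilip}
x\mapsto(\nabla\phi(x),x_{2k+1},\dots,x_m)\quad\text{is bi-Lipschitz on }U .
\end{equation}
Let $z$ and $x$ be independent variables with values in fixed compact subsets of $\R^{n+1}$ and $U$. For $p,r,u_0\in\R$ and $\bq,\bu\in\R^m$ define
\begin{gather*}
\bF(p,\bq,r):=\sH\big([f_z(x)]_p,[\nabla f_z(x)]_{\bq},[z_n]_r\mid x\big),\\
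\bB(\bu):=\sH([x]_{\bu}),\qquad \bG_{u_0}(\bu):=\sH([x]_{u_0},[\nabla\phi(x)]_{\bu}).
\end{gather*}
These functions are non-decreasing and $1$-Lipschitz in $p$, $r$ and each coordinate of $\bq$ and $\bu$, and $\bG_{u_0}$ is Lipschitz in $u_0$. Their values at rational points, fixed by Lemma \ref{flat}, therefore determine them. Conditioning reduces entropy, so $\bF$ is \emph{submodular}: its increments in one argument do not increase when another argument increases. We put
\[
F(p,q,r):=\bF(p,q\one,r),\qquad B(u):=\bB(u\one),
\]
and denote partial derivatives of $F$ and $\bF$ by subscripts.

\begin{lemma}\label{local}
For almost every $(p,q,r)\in\R^3$ the following hold.
\begin{enumerate}
\item[(a)] If $p-q>\max\{0,q-r\}$, then $m-F_q\ge\Gamma(1-F_p,B'(p-q))$.
\item[(b)] If $q-r>\max\{0,p-q\}$, then $F_q\ge\Gamma(F_r,B'(q-r)-m+2k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will use an elementary fact. Let $\rho\in(0,1]$, $\tau_i\in[0,1]$ and $c_i\ge0$, and suppose that $c_i\ge\min\{1,\rho+\tau_i\}$ whenever $\tau_i>0$. Then
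\begin{equation}\label{sum}
\textstyle\sum_ic_i\ge\Gamma(\rho,\sum_i\tau_i).
\end{equation}
Indeed, $c_i\ge\tau_i$ for all $i$, and either some $c_i\ge\rho+\tau_i$, or $c_i\ge\lceil\tau_i\rceil$ for all $i$.

\medskip\emph{Step 1: (a) with unequal precisions.}
Fix $r$, and write $\bu:=p\one-\bq$ and $u_*:=\min_ju_j$. Suppose that $u_*>0$ and $r+2u_*>p$. Suppose also that $\bF(\cdot,\cdot,r)$ is differentiable at $(p,\bq)$ and $\bB$ at $\bu$. We claim that
\begin{equation}\label{multia}
\textstyle m-\sum_i\bF_{q_i}\ge\Gamma\big(1-\bF_p,\sum_i\partial_i\bB(\bu)\big).
\end{equation}
Let $\xi:=[x]_{\bu}$. By Taylor's formula,
\begin{align*}
f_z(x)&=f_z(\xi)+\nabla f_z(\xi)\cdot(x-\xi)+z_n\,O(\delta^{2u_*}),\\
\nabla f_z(x)&=\nabla f_z(\xi)+z_n\,O(\delta^{u_*}),
\end{align*}
where the $O$-terms are functions of $x$ alone. Let $0<\ell<r+2u_*-p$. Given $x$ and $[z_n]_r$, the first remainder is known to within $O(\delta^{p+\ell})$, and the $j$th coordinate of the second to within $O(\delta^{q_j+\ell})$. Fix $i$ and set
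\begin{gather*}
\omega:=\big([f_z(\xi)]_p,\ [\partial_if_z(\xi)]_{q_i},\ ([\partial_jf_z(\xi)]_{q_j+\ell})_{j\ne i},\ [z_n]_r\big),\\
A:=\langle f_z(\xi)\rangle_p,\qquad V:=\langle\partial_if_z(\xi)\rangle_{q_i},\qquad h:=\langle x_i\rangle_{u_i}.
\end{gather*}
Recall that $q_j+u_j=p$ for all $j$. Hence, up to functions of $(\omega,x)$ and errors $O(\delta^\ell)$, we have $\delta^{-p}f_z(x)=A+hV$ and $\delta^{-q_i}\partial_if_z(x)=V$. With $\bq':=\bq+\ell(\one-e_i)$ it follows that, for $v,v'\in[0,\ell]$,
\begin{align*}
\sH([A+hV]_v,[V]_{v'}\mid\omega,x)&=\bF(p+v,\bq'+v'e_i,r)-\bF(p,\bq',r)\\
&=\bF_p\,v+\bF_{q_i}v'+o(\ell).
\end{align*}
Also $\sH([h]_v\mid\xi)=\tau_iv+o(\ell)$ with $\tau_i:=\partial_i\bB(\bu)$. If $\bF_p=1$, then \eqref{multia} is trivial. If $\bF_p<1$ and $\tau_i>0$, then Lemma \ref{abc} shows that $\bF_{q_i}=0$ or $1-\bF_{q_i}\ge1-\bF_p+\tau_i$. Now \eqref{sum} gives \eqref{multia}.

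\medskip\emph{Step 2: proof of (a).}
Take $(p_0,q_0,r)$ in the region of (a), and let $u_0:=p_0-q_0$. We may assume that $F$ is differentiable there, that $B'(u_0)$ exists, and that $p_0$ is a Lebesgue point of $F_p(\cdot,q_0,r)$. Let $\ell$ be small. By the theorems of Rademacher and Fubini there is $\bo\in(0,\ell^2)^m$ such that Step 1 applies at $(p,q\one+\bo)$ for almost every $(p,q)$ near $(p_0,q_0)$. The functions
\[
\tilde F(p,q,r):=\bF(p,q\one+\bo,r),\qquad \tilde B(u):=\bB(u\one-\bo)
\]
differ from $F$ and $B$ by $O(\ell^2)$. By \eqref{multia} at $p=q+u$ and submodularity,
\begin{equation}\label{avg}
m-\tilde F_q(p_0+2\ell,q,r)\ge\Gamma\big(1-F_p(q+u,q_0,r),\tilde B'(u)\big)
\end{equation}
for almost every $(q,u)\in[q_0,q_0+\ell]\times[u_0,u_0+\ell]$.

The left side is a bounded function of $q$ with mean $m-F_q(p_0,q_0,r)+o(1)$. Likewise $\tilde B'(u)$ is bounded with mean $B'(u_0)+o(1)$. Given $\epsilon>0$, consider the $(q,u)$ at which the former is at most its mean plus $\epsilon$ and the latter is at least its mean minus $\epsilon$. They occupy a proportion at least $c(\epsilon)>0$ of the square. Outside a proportion $o(1)$ of the square, $F_p(q+u,q_0,r)$ is within $\epsilon$ of $F_p(p_0,q_0,r)$. Evaluate \eqref{avg} at a point with all three properties. Letting $\ell\to0$ and then $\epsilon\to0$, we obtain (a) from the monotonicity and lower semicontinuity of $\Gamma$.

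\medskip\emph{Step 3: (b) with unequal precisions.}
Fix $p$ and $u_0>0$, and write $\bG:=\bG_{u_0}$ and $\bu:=\bq-r\one$. Suppose that $\min_jq_j+u_0>p$ and $r+2u_0>p$. Suppose also that $\bF(p,\cdot,\cdot)$ is differentiable at $(\bq,r)$ and $\bG$ at $\bu$. Put $x^0:=[x]_{u_0}$, $g:=[\nabla\phi(x)]_{\bu}$, $\xi:=(x^0,g)$ and $y:=z'+z_ng$. Then
\begin{align*}
\nabla f_z(x)&=y+z_n(\nabla\phi(x)-g),\\
f_z(x^0)&=f_z(x)+\nabla f_z(x)\cdot(x^0-x)+z_n\,O(\delta^{2u_0}).
\end{align*}
So, given $x$, the variable $\omega:=([f_z(x^0)]_p,[y]_{\bq},[z_n]_r)$ is equivalent to the triple defining $\bF(p,\bq,r)$. Set $A:=\langle y_i\rangle_{q_i}$, $V:=\langle z_n\rangle_r$ and $h:=\langle\partial_i\phi(x)\rangle_{u_i}$. Then
\begin{align*}
\sH([A+hV]_v,[V]_{v'}\mid\omega,x)&=\bF(p,\bq+ve_i,r+v')-\bF(p,\bq,r),\\
\sH([h]_v\mid\xi)&=\bG(\bu+ve_i)-\bG(\bu).
\end{align*}
Lemma \ref{abc} and \eqref{sum} yield $\sum_i\bF_{q_i}\ge\Gamma(\bF_r,\sum_i\partial_i\bG(\bu))$.

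\medskip\emph{Step 4: proof of (b).}
Take $(p,q_0,r_0)$ in the region of (b), and let $u_0:=q_0-r_0$. We may assume that $F$ is differentiable there, that $B'(u_0)$ exists, and that $r_0$ is a Lebesgue point of $F_r(p,q_0,\cdot)$. Choose a generic $\bo\in(0,\ell^2)^m$, define $\tilde F$ as in Step 2, and let $\tilde G(u):=\bG(u\one+\bo)$. By Step 3 and submodularity,
\[
\tilde F_q(p,q,r_0-3\ell)\ge\Gamma\big(F_r(p,q_0,q-u),\tilde G'(u)\big)
\]
for almost every $(q,u)\in[q_0-2\ell,q_0-\ell]\times[u_0,u_0+\ell]$. From \eqref{bilip} we get
\[
\bG(u_0\one)=B(u_0),\qquad \bG((u_0+\ell)\one)\ge B(u_0+\ell)-(m-2k)\ell .
\]
So $\tilde G'$ has mean at least $B'(u_0)-m+2k-o(1)$. The averaging argument of Step 2 now proves (b).
\end{proof}

\begin{cor}\label{construct}
Let $\theta>0$ and suppose that $B(u)\ge(m-k+\theta)u$ on $[0,1]$. Then there is a $\theta$-system with $T=1$ such that
\[
\psi(w)=(k+1)w+\sH([z]_{1-w}),\qquad P(0,1)\ge1-\sH([f_z(x)]_1\mid x).
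\]
\end{cor}

\begin{proof}
Let $\tau:=B'-m+k$, so that (S4) holds. For $\epsilon\in\R$, evaluate $F$ and its derivatives at $(1-w+u,\,1-w,\,1-w-u+\epsilon)$, and set
\[
N^\epsilon:=(k+1)w-u+F,\qquad \rho_{+,\epsilon}:=1-F_p,\quad \rho_{0,\epsilon}:=k-F_q,\quad \rho_{-,\epsilon}:=F_r .
\]
We only use those $\epsilon$ for which $F$ is differentiable, and Lemma \ref{local} holds, at almost every such point. Almost every $\epsilon$ qualifies. For these $\epsilon$, (S1) holds by the chain rule, and (S2) holds off a null set by submodularity. Lemma \ref{local} gives
\begin{equation}\label{sides}
\rho_{0,\epsilon}\ge\Gamma(\rho_{+,\epsilon},\tau(u))\ \text{ if }\epsilon>0,\qquad
-\rho_{0,\epsilon}\ge\Gamma(\rho_{-,\epsilon},\tau(u-\epsilon))\ \text{ if }\epsilon<0 .
\end{equation}

By submodularity, $\rho_{+,\epsilon}(w,u)$, $\rho_{0,\epsilon}(w,u)$ and $-\rho_{-,\epsilon}(w,u+\epsilon)$ are non-decreasing in $\epsilon$. Hence $\rho_{+,\epsilon}$, $\rho_{0,\epsilon}$ and $-\rho_{-,\epsilon}$ have one-sided limits in $L^1_{\rm loc}$ at $\epsilon=0$, and each right limit is at least the corresponding left limit. On both sides the three limits add up to $\partial_wN^0$. So the left and right limits agree, and we call them $\rho_+$, $\rho_0$ and $-\rho_-$. With $N:=N^0$, conditions (S1) and (S2) pass to the limit, the latter after a change on a null set. Condition (S3) follows from \eqref{sides} along subsequences converging almost everywhere.

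The formula for $\psi$ holds because $F(r,r,r)=\sH([z]_r\mid x)=\sH([z]_r)$. Finally let $\Phi(p):=\sH([f_z(x)]_p\mid x)$. Conditioning reduces entropy, so $F_p\le\Phi'(p)$. Thus $\rho_+^T(a)\ge1-\Phi'(1-a)$ for almost every $a$, and we integrate over $[0,1]$.
\end{proof}

\section{Transport systems}

Fix a $\theta$-system. Let $K_\pm\subset\R\times[0,T]$ be the closed supports of the measures $\rho_\pm\,dw\,du$. Let $b=a+2\ell$ with $0\le\ell\le T$. The lines $w=a+u$ and $w=b-u$ meet at $X(a,b):=(a+\ell,\ell)$. By (S2), if $X(a,b)\in K_+$, then the first line lies in $K_+$ up to this point. The same holds for $K_-$ and the second line. Define
\begin{align*}
L(a,b)&:=\psi(a)+\beta(\ell)-N(X(a,b)),\\
R(a,b)&:=\psi(b)+\beta(\ell)-N(X(a,b)),
\end{align*}
so that $R-L=\psi(b)-\psi(a)$.

The \emph{reflection} $w\mapsto-w$, $(\rho_+,\rho_0,\rho_-)\mapsto(\rho_-,-\rho_0,\rho_+)$ preserves (S1)--(S4) and exchanges $L$ and $R$. Also, (S1) and (S2) give, in the sense of distributions,
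\begin{equation}\label{balance}
\partial_u\rho_0=\mu_+-\mu_-,\qquad\text{where }\ \mu_\pm:=-(\partial_u\pm\partial_w)\rho_\pm\ge0 .
\end{equation}

\begin{lemma}\label{basic}
For almost every $a$, and all $0\le\ell\le v\le\min\{2\ell,T\}$,
\begin{gather}
L(a,a+2\ell)=\int_0^\ell(2\rho_-+\tau-\rho_0)(a+u,u)\,du,\label{left}\\
N(a+v,2\ell-v)-N(a+\ell,\ell)\ge\int_\ell^v\rho_0(a+u,u)\,du+P(a,a+2v-2\ell).\label{right}
\end{gather}
Moreover, almost everywhere on $\{\rho_+^0>0\}$,
\begin{equation}\label{initial}
\psi'\ge\rho_+^0+\min\{\rho_+^0+\theta,1\}\ge2\rho_+^0 .
\end{equation}
Unless $\tau\le1$ almost everywhere near $0$, we even have $\psi'\ge2\rho_+^0+1$ almost everywhere on this set.
\end{lemma}

\begin{proof}
Formula \eqref{left} follows from $(\partial_u+\partial_w)N=\rho_0-2\rho_-$.

By \eqref{balance}, $\partial_w\rho_++\partial_u(\rho_++\rho_0)\le0$. Integrate this over the triangle with vertices $(a+\ell,\ell)$, $(a+v,v)$ and $(a+v,2\ell-v)$. For smooth functions the result is
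\[
\int_{2\ell-v}^\ell(\rho_0+2\rho_+)(a+2\ell-u,u)\,du\ge\int_\ell^v\rho_0(a+u,u)\,du+\int_{2\ell-v}^v\rho_+(a+v,u)\,du .
\]
By mollification it holds in general for rational $\ell<v<\min\{2\ell,T\}$ and almost every $a$. Since $(\partial_w-\partial_u)N=\rho_0+2\rho_+$ and $\rho_+(w,u)\ge\rho_+^T(w-u)$, this gives \eqref{right}. Continuity extends it to all $\ell$ and $v$.

By (S4) there are $u_j\downarrow0$ with $\tau(u_j)\ge\theta$, such that (S1) and (S3) hold almost everywhere on the lines $u=u_j$. Where $\rho_+>0$ on such a line, (S3) forces $\rho_-=0$, and so
\[
\partial_wN\ge\rho_++\min\{\rho_++\theta,1\}.
\]
Now $\rho_+(a+u_j,u_j)$ increases to $\rho_+^0(a)$, while $\partial_wN(\cdot+u_j,u_j)$ converges weakly to $\psi'$. This proves \eqref{initial}. For the last claim we can choose $\tau(u_j)>1$, and then $\Gamma(\rho,\tau(u_j))\ge\rho+1$ for $\rho>0$.
\end{proof}

Let $b=a+2\ell$. We record two consequences which hold without exceptional sets. If $X(a,b)\in K_+$ and $a\le b'\le b$, then
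\begin{equation}\label{left2}
L(a,b)\le L(a,b')+\int_{b'}^b\rho_-^0(c)\,\chi_{K_-}(X(a,c))\,dc .
\end{equation}
If $(a+v,v)\in K_+$ and $\ell\le v\le2\ell$, then
\begin{equation}\label{right2}
R(a,b)\ge\beta(v)+\psi(b)-N(a+v,2\ell-v).
\end{equation}
For $v=2\ell$ the latter reads $R(a,b)\ge\beta(b-a)$.

To see this, note that $\rho_0\ge\tau$ almost everywhere on $\{\rho_+>0\}$. So for almost every $a$, both inequalities follow from \eqref{left} and \eqref{right} as long as $\rho_+$ stays positive on the line $w=a+u$. The corresponding points are dense in $K_+$. We pass to the limit by continuity, using Fatou's lemma and the upper semicontinuity of $\chi_{K_-}$ in \eqref{left2}.

\begin{lemma}\label{cross}
If $X(a,b)\in K_+\cap K_-$, then $L(a,b)+R(a,b)\le0$.
\end{lemma}

\begin{proof}
Call $(a,b)$ a \emph{crossing} if $a<b$ and $X(a,b)\in K_+\cap K_-$. Let $\lambda$ be the supremum of $(L+R)(a,b)/(b-a)$ over all crossings. These ratios are bounded, since $N$ and $\beta$ are Lipschitz. Assume that $\lambda>0$, and put $\lambda':=\max\{\lambda-\theta,0\}<\lambda$.

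\medskip\emph{Step 1.} We claim that if $a\le b$ and $(b,b-a)\in K_+$, then
\begin{equation}\label{long}
L(a,b)\le\lambda'(b-a),\qquad\psi(b)-\psi(a)\ge-\lambda'(b-a).
\end{equation}
Let $b'$ be the largest point of $[a,b]$ with $X(a,b')\in K_-$, or $b':=a$ if there is none. By \eqref{left2}, the definition of $\lambda$, and \eqref{right2},
\[
L(a,b)\le L(a,b')\le\lambda(b'-a)-R(a,b')\le(\lambda-\theta)(b'-a).
\]
This is the first inequality. The second follows because $R(a,b)\ge0$ by \eqref{right2}.

\medskip\emph{Step 2.} Let $(a,b)$ be a crossing, and set
\[
c:=\tfrac12(a+b),\qquad Q:=\{a'\in[a,c]:X(a',b)\in K_+\},\qquad a^*:=\max Q .
\]
The set $Q$ is compact and contains $a$. If $a'\in Q$ and $a'\le a''\le c$, then \eqref{long} applies to $(a',a'')$, because $a''-a'\le(b-a')/2$. Use this on the complementary intervals of $Q$ in $[a,a^*]$. It also gives $\psi'\ge-\lambda'$ almost everywhere on $Q$. Together with \eqref{initial} we obtain
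\[
\psi(a^*)-\psi(a)\ge2\int_Q\rho_+^0-\lambda'(a^*-a).
\]
The reflection of \eqref{left2} gives $R(a,b)\le R(a^*,b)+\int_Q\rho_+^0$. Now $L+R=2R-\psi(b)+\psi(a)$, and $(a^*,b)$ is a crossing. Hence
\begin{equation}\label{move}
(L+R)(a,b)\le\lambda(b-a^*)+\lambda'(a^*-a).
\end{equation}

\medskip\emph{Step 3.} Choose a crossing with $(L+R)(a,b)>(\lambda-\epsilon)(b-a)$. By \eqref{move}, $a^*-a\le\epsilon(b-a)/(\lambda-\lambda')$. Since $(c,b-c)=X(a,b)\in K_-$, the reflection of \eqref{long} gives $R(c,b)\le\lambda'(b-c)$. Using the reflection of \eqref{left2} once more,
\[
R(a,b)\le R(c,b)+(a^*-a)\le\Big(\frac{\lambda'}2+\frac{\epsilon}{\lambda-\lambda'}\Big)(b-a).
\]
By reflection, $L(a,b)$ obeys the same bound. Adding the two and letting $\epsilon\to0$ gives $\lambda\le\lambda'$, a contradiction.
\end{proof}

We will also apply Lemma \ref{cross} to a truncated system.

\begin{lemma}\label{trunc}
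Assume {\rm(S1)--(S3)}, and let $\bar\rho_0$ and $\bar\tau$ be the truncations of $\rho_0$ and $\tau$ to $[-1,1]$. Then there are $\bar N$ and $\bar\rho_\pm\le\rho_\pm$, with $\bar\rho_\pm^T=\rho_\pm^T$, such that the barred functions satisfy {\rm(S1)--(S3)}.
\end{lemma}

\begin{proof}
Mollify \eqref{balance}, apply the chain rule and pass to the limit. This gives $-\mu_-\le\partial_u\bar\rho_0\le\mu_+$. So $\partial_u\bar\rho_0=\zeta_+\mu_+-\zeta_-\mu_-$ with Borel functions $0\le\zeta_\pm\le1$.

The measure $\mu_\pm$ is the integral over $a$ of the Stieltjes measures $-d\rho_\pm(a\pm u,u)$. Define $\bar\rho_\pm(a\pm u,u)$ as $\rho_\pm^T(a)$ plus the integral of $\zeta_\pm$ against this Stieltjes measure over $(u,T)$. Then (S2) holds and $\bar\rho_\pm\le\rho_\pm$. The barred functions satisfy \eqref{balance}, which is the integrability condition for (S1). So $\bar N$ exists.

Where $\tau\le-1$ we have $\Gamma(\bar\rho_\pm,\bar\tau)\le-1$. Elsewhere $\Gamma(\bar\rho_\pm,\bar\tau)\le\min\{\Gamma(\rho_\pm,\tau),1\}$. In both cases (S3) follows.
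\end{proof}

\begin{lemma}\label{count}
For almost every $(w,u)$ at which $\rho_0<1$ or $\rho_->0$,
\begin{equation}\label{bes}
P(w-u,w)\le\int_0^u(1-\tau)_+ .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Case 1: $(w,u)\in K_-$.} We prove \eqref{bes} at every such point. Suppose it fails. It still fails after we move the point slightly down the line on which $w+u$ is constant. By (S2), $w+u$ then lies in the support of the function $b\mapsto\lim_{v\uparrow u}\rho_-(b-v,v)$. Put
\[
\eta(v):=\rho_+^T(w-v),\qquad\Xi(v):=\int_0^v(\bar\tau+\eta-1).
\]
Since $1-\bar\tau\le(1-\tau)_+$, we have $\Xi(u)>\epsilon u$ for some $\epsilon>0$. Let $u_1<u$ be a minimum point of $\Xi(v)-\epsilon v$ on $[0,u]$.

Restrict the system to the times in $(u_1,u)$, and apply Lemma \ref{trunc}. Translate time, also in $\eta$, so that $u_1$ becomes $0$, and write $u$ again for the final time. Then
\[
\bar\beta(v):=\int_0^v\bar\tau\ge\epsilon v+\int_0^v(1-\eta),\qquad0\le v\le u .
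\]
In particular the truncated system is an $\epsilon$-system. Taking $v=u$, we also see that $\eta$ cannot vanish almost everywhere on $(0,\bar\beta(u))\subset(0,u)$.

Choose $v\in(0,\bar\beta(u))$ in the support of $\eta$, and let $a:=w-v$ and $b:=w+u$. The line issuing from $a$ lies in $\bar K_+$ up to time $u$, and the line issuing from $b$ lies in $\bar K_-$ up to time $u$. They meet at time $\ell=(u+v)/2\le u$. Moreover $(\partial_w-\partial_u)\bar N=\bar\rho_0+2\bar\rho_+\ge-1$. So \eqref{right2} gives
\[
\bar R(a,b)\ge\bar\beta(u)-(2\ell-u)=\bar\beta(u)-v>0 .
\]
By reflection $\bar L(a,b)>0$. This contradicts Lemma \ref{cross}.

\medskip\emph{Case 2: $(w,u)\notin K_-$ and $\rho_0(w,u)<1$.} Let $u_0$ be the last time before $u$ with $(w,u_0)\in K_-$, or $u_0:=0$ if there is none. Outside $K_-$ we have $\partial_u\rho_0\ge0$ by \eqref{balance}. So, for almost every such $(w,u)$, we have $\rho_0(w,v)<1$ for almost every $v\in(u_0,u)$. For these $v$, (S3) gives
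\[
\rho_+^T(w-v)\le\rho_+(w,v)\le(1-\tau(v))_+ .
\]
Integrate over $(u_0,u)$ and add \eqref{bes} at $(w,u_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transport}]
Let $K\subset\R$ be the support of $\rho_+^T(a)\,da$, and put
\[
g(w):=\psi(w)-P(0,w)-w,\qquad D(w):=\psi(w)-2P(0,w)-\theta w .
\]
Let $v(a)\in[0,1]$ be the largest number such that $\rho_0\ge1$ and $\rho_-=0$ at $(a+u,u)$ for almost every $u<v(a)$.

\medskip\emph{Step 1.} For almost every $a$ with $\rho_+^T(a)>0$, and $v=v(a)$, we claim that
\begin{align}
g(b)&\ge g(a),&&a\le b\le a+v,\label{block1}\\
D(b)&\ge D(a)-P(a+v,b),&&a+v\le b<a+1.\label{block2}
\end{align}
We also claim that for every $a\in K$,
\begin{equation}\label{block0}
D(b)\ge D(a)-P(a,b),\qquad a\le b\le a+1 .
\end{equation}

Let $b=a+2\ell$, and evaluate $\rho_0$ and $\rho_-$ along the line $w=a+u$, on which $\rho_0\ge\tau$. By \eqref{right},
\begin{equation}\label{right3}
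R(a,b)\ge\beta(b-a)+P(a,b)+\int_\ell^{2\ell}(\rho_0-\tau)\,du .
\end{equation}

Suppose first that $\rho_-=0$ almost everywhere on $(0,\ell)$. Then \eqref{left} and \eqref{right3} give
\[
\psi(b)-\psi(a)\ge\beta(b-a)+P(a,b)+\int_0^{b-a}(\rho_0-\tau)\,du .
\]
This proves \eqref{block1}, and also \eqref{block0} in the present case. If $v\le b-a<1$, the last integral is at least $\int_0^v(1-\tau)_+$. By Lemma \ref{count}, applied on the line at suitable times decreasing to $v$, this is at least $P(a,a+v)$. So \eqref{block2} holds.

Otherwise, let $\ell'\ge v$ be the last point of the support of $\rho_-\,du$ restricted to $[0,\ell]$, and let $b':=a+2\ell'$. Then $X(a,b')\in K_+\cap K_-$. By \eqref{left}, Lemma \ref{cross} and \eqref{right3},
\[
-L(a,b)\ge-L(a,b')\ge R(a,b')\ge P(a,b')\ge P(a,a+v).
\]
Adding \eqref{right3} gives \eqref{block2} and \eqref{block0}. Finally, \eqref{block0} extends to all of $K$ by continuity.

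\medskip\emph{Step 2.} We claim that for almost every $a\in K$,
\begin{equation}\label{generic}
D'(a)<0\quad\Longrightarrow\quad\rho_+^T(a)>0\ \text{ and }\ v(a)>0 .
\end{equation}
If $\rho_+^T(a)=0$, then $D'(a)\ge0$ by \eqref{block0}. Now let $\rho_+^T(a)>0$ and $v(a)=0$. If $\tau\le1$ almost everywhere near $0$, Lemma \ref{count} gives $P(a,a+u)\le(1-\theta)u$ for arbitrarily small $u$. Hence $\rho_+^T(a)\le1-\theta$, and \eqref{initial} gives $\psi'(a)\ge2\rho_+^T(a)+\theta$. If not, the last claim of Lemma \ref{basic} gives the same inequality. So $D'(a)\ge0$ in both cases.

\medskip\emph{Step 3.} Let $a_0$ be the first minimum point of $P(0,w)-\sigma w$ on $[0,1]$. Then $a_0<1$, and $P(a_0,w)\ge\sigma(w-a_0)$ on $[a_0,1]$. In particular $a_0\in K$. Let $b_0$ be the first minimum point of $g$ on $[a_0,1]$. We show that $D(b_0)\ge D(a_0)$.

Suppose not. For $D(b_0)<\lambda<D(a_0)$ let $a_\lambda<b_0$ be the largest point of $K\cap[a_0,b_0]$ at which $D\ge\lambda$. Then
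\[
D<\lambda\quad\text{on}\quad K_\lambda:=(K\cup\{b_0\})\cap(a_\lambda,b_0].
\]
If $K_\lambda$ had a least element $b$, then $P(a_\lambda,b)=0$, and \eqref{block0} would give $D(b)\ge\lambda$. Hence $\inf K_\lambda=a_\lambda$, and so $D(a_\lambda)=\lambda$.

The Lipschitz function $D$ maps null sets, and the set $\{D'=0\}$, to null sets. We can therefore choose $\lambda$ so that $a:=a_\lambda$ avoids the exceptional sets of Steps 1 and 2, and $D'(a)$ exists and is non-zero. Then $D'(a)<0$, so $\rho_+^T(a)>0$ and $v:=v(a)>0$ by \eqref{generic}.

If $a+v\ge b_0$, then $g(a)\le g(b_0)$ by \eqref{block1}, contrary to the choice of $b_0$. If $a+v<b_0$, let $b$ be the least point of $K_\lambda$ with $b\ge a+v$. Then $P(a+v,b)=0$, and $b<a+1$ because $a>a_0\ge0$. So \eqref{block2} gives $D(b)\ge\lambda$, again a contradiction.

Thus $D(b_0)\ge D(a_0)$. Together with $g(1)\ge g(b_0)$ this gives
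\begin{align*}
\psi(1)-\psi(a_0)&\ge P(a_0,1)+P(a_0,b_0)+\theta(b_0-a_0)+(1-b_0)\\
&\ge\big(\sigma+\min\{\sigma+\theta,1\}\big)(1-a_0).\qedhere
\end{align*}
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{main}]
By countable stability of dimension it suffices to work near one point of $\Sigma$. After a rotation, $\Sigma=\Sigma_\phi$ there, and $\nabla^2\phi(0)$ is diagonal with its first $2k$ diagonal entries non-zero. By the inverse function theorem, \eqref{bilip} holds on a small ball $U$ around $0$.

Fix $0<s'<s$ and $t'<t$ with $s'<t'-k+1$. By Frostman's lemma, $Z$ carries a compactly supported probability measure $\mu$ with $\mu(B(z,r))\le Cr^{t'}$. For dyadic $\delta$ let
\[
\mathcal G_\delta:=\big\{(z,x):\mu\{\tilde z:|f_{\tilde z}(x)-f_z(x)|\le\delta\}\ge\delta^{s'}\big\}.
\]
Let $E$ be the Borel set of those $x\in U$ such that, for $\mu$-almost every $z$, we have $(z,x)\in\mathcal G_\delta$ for infinitely many $\delta$. If $x\notin E$, the mass distribution principle gives $\Hd\{f_z(x):z\in Z\}\ge s'$. Since we can let $t'\uparrow t$ and then $s'\uparrow s$, it suffices to prove
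\[
\Hd E\le m-k+\theta_0,\qquad\theta_0:=\max\{0,2s'-t'+k-1\}.
\]

Suppose this fails. Since $\theta_0<s'<1$, there are $\theta\in(\theta_0,1)$ and a compactly supported probability measure $\nu$ on $E$ with $\nu(B(x,r))\le Cr^{m-k+\theta}$. By the Borel--Cantelli lemma,
\[
(\mu\times\nu)(\mathcal G_\delta)\ge(\log_2(1/\delta))^{-2}
\]
along a sequence $\delta\to0$. Sample a point from $\mu\times\nu$ conditioned on $\mathcal G_\delta$, round it with $[\,\cdot\,]_1$, and call the result $(z,x)$.

The law of $(z,x)$ is at most $\delta^{-o(1)}$ times the product of the rounded versions of $\mu$ and $\nu$, and this remains true after refining. Mutual information is at most the relative entropy with respect to any product measure. So $z$ and $x$ are independent in the sense of Section 2. The Frostman conditions give
\[
\sH([z]_u)\ge t'u,\qquad B(u)\ge(m-k+\theta)u,\qquad0\le u\le1 .
\]
Given $x$, the $C\delta$-neighbourhood of each possible value of $f_z(x)$ has mass at least $\delta^{s'}$ under the image of $\mu$. Therefore $\sH([f_z(x)]_1\mid x)\le s'$.

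Corollary \ref{construct} now provides a $\theta$-system with $P(0,1)\ge1-s'>0$ and
\[
\psi(1)-\psi(a)\le(k+1-t')(1-a),\qquad0\le a\le1 .
\]
By Theorem \ref{transport},
\[
k+1-t'\ge\min\{2-2s'+\theta,\ 2-s'\}.
\]
So either $\theta\le2s'-t'+k-1$ or $s'\ge t'-k+1$. Both contradict our choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $j:=\lfloor t-s\rfloor$.

(i) Here $j+1\le k$, and Theorem \ref{main} with $j+1$ in place of $k$ gives $T_\Sigma\le T_n$. For the converse take a chart $\Sigma_\phi$ and sets $Z\subset\{z_n=0\}\cong\R^n$. Then $f_z(x)=z_0+z'\cdot x$, so we are dealing with unrestricted projections in $\R^n$. By Theorem \ref{full} there is such a $Z$, of dimension $t$, with a bounded set of exceptional $x\in\R^m$ of dimension arbitrarily close to $T_n(t,s)$. An affine change of $x$, compensated by a linear change of $z$, moves this set into $U$.

(ii) The case $j<k$ is (i). If $j\ge k$, then $2s-t+k-1\le0$, so $T_\Sigma\le n-1-k$ by Theorem \ref{main}. Also $T_\Sigma\le T_{n+1}$ by Theorem \ref{full}.

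For the lower bounds take $U=\R^m$ and $\phi(x)=x_1x_2+\dots+x_{2k-1}x_{2k}$. Then $\Sigma_\phi\in\mathcal C_k$ contains an open hemisphere of the unit sphere of
\[
Y:=\{(y_0,\dots,y_n):y_2=y_4=\dots=y_{2k}=y_n=0\},\qquad\dim Y=n-k .
\]
If $t\le k+1$, then $j=k$ and we take $Z\subset Y^\perp$. Otherwise we take, as in \cite{CCL}, $Z=Z_0\times Y^\perp$ with $Z_0\subset Y$ of dimension $t-k-1$. If $j=k$, then $t-k-1<s$, so every direction in $Y$ is exceptional. These directions form a set of dimension $n-1-k$. If $j>k$, then Theorem \ref{full} in $Y$ gives the lower bound $T_{n-k}(t-k-1,s)=T_{n+1}(t,s)$.

(iii) We use a quadratic version of the lattice example of Kaufman--Mattila \cite{KM}. Let $U=\R^m$ and $\phi(x)=x_1^2+\dots+x_d^2$. For a rapidly increasing sequence $M_i$ and $0<\gamma<1$, the set
\[
J(\gamma):=\{y\in[0,1]:\operatorname{dist}(y,M_i^{-\gamma}\Z)\le M_i^{-1}\text{ for all }i\}
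\]
has dimension $\gamma$; see \cite[Chapter 4]{Fa}. Dimensions add for products of such sets, by the product inequality and the obvious covers at the scales $M_i^{-1}$.

Let $\gamma:=(k+1)/(d+2)\in(\frac12,1)$ and $0<\kappa<1-\gamma$. The set
\[
Z:=J(\gamma+\kappa)\times J(\gamma)^d\times\{0\}^{m-d}\times J(\gamma-\kappa)
\]
has dimension $(d+2)\gamma=k+1$. If $z\in Z$ and $x\in J(\kappa)^d\times\R^{m-d}$, then $f_z(x)$ lies within $O(M_i^{-1})$ of $M_i^{-\gamma-\kappa}\Z$ for every $i$. So the corresponding projections have dimension at most $\gamma+\kappa<1$. Letting $\kappa\uparrow1-\gamma$, we get
\[
T_{\Sigma_\phi}(k+1,1)\ge m-\frac{d(k+1)}{d+2}>m-k,
\]
because $d<2k$. The right side of \eqref{mainineq} is $m-k$, so (iii) follows.

When $d=m$, a linear isomorphism carries the cone over $\Sigma_\phi$ into the cone over any given small sphere. This proves the last claim of Example \ref{round}.
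\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A.~S. Besicovitch, \emph{On the density of the sum of two sequences of integers}, J. London Math. Soc. 10 (1935), 246--248.

\bibitem{CCL} P. Cholak, M. Cs\"ornyei, N. Lutz, P. Lutz, E. Mayordomo and D.~M. Stull, \emph{Bounding the dimension of exceptional sets for orthogonal projections}, arXiv:2411.04959.

\bibitem{CPZ} A. Cohen, C. Pohoata and D. Zakharov, \emph{Lower bounds for incidences}, arXiv:2409.07658.

\bibitem{CSWZ} A. Cohen, P. Shmerkin, H. Wang and D. Zakharov, \emph{Spread-out Furstenberg sets II: general configurations and fractal restricted projections}, arXiv:2610.13682.

\bibitem{Fa} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, Wiley, 1990.

\bibitem{GGW} S. Gan, S. Guo and H. Wang, \emph{A restricted projection problem for fractal sets in $\R^n$}, Camb. J. Math. 12 (2024), 535--561.

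\bibitem{GGM} S. Gan, L. Guth and D. Maldague, \emph{An exceptional set estimate for restricted projections to lines in $\R^3$}, arXiv:2209.15152.

\bibitem{KOV} A. K\"aenm\"aki, T. Orponen and L. Venieri, \emph{A Marstrand-type restricted projection theorem in $\R^3$}, arXiv:1708.04859.

\bibitem{KM} R. Kaufman and P. Mattila, \emph{Hausdorff dimension and exceptional sets of linear transformations}, Ann. Acad. Sci. Fenn. Ser. A I Math. 1 (1975), 387--392.

\bibitem{Liu} J. Liu, \emph{Restricted projections to lines in $\R^{n+1}$}, arXiv:2312.04453.

\bibitem{OPY} T. Orponen, A. Py\"or\"al\"a and G. Yi, \emph{Furstenberg set theorem for transversal families of functions}, arXiv:2508.19047.

\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Projections, Furstenberg sets, and the $ABC$ sum-product problem}, arXiv:2301.10199.

\bibitem{PYZ} M. Pramanik, T. Yang and J. Zahl, \emph{A Furstenberg-type problem for circles, and a Kaufman-type restricted projection theorem in $\R^3$}, arXiv:2207.02259.

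\bibitem{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem{Xie} X. Xie, \emph{Falconer estimate for circular and cinematic Furstenberg problem}, arXiv:2610.35213.

\bibitem{Za} J. Zahl, \emph{On maximal functions associated to families of curves in the plane}, arXiv:2307.05894.

\end{thebibliography}

\end{document}
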